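# A direct proof that the toric Chow stack is the moduli stack of logarithmic stable toric maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a projective toric variety and $H$ a subtorus of its torus $T$. Ascher and Molcho proved that the stack of logarithmic stable toric maps to $V$ is the Chow quotient stack of $V$ by $H$, and that it is the normalization of the main component of the Alexeev–Brion stack. We give a short proof by computing the functors of points. The main point is that every logarithmic stable toric map, over any base, is a fibre of the projection from $V$ to the logarithmic torus $(T/H)_{\log}$. This can be read off at the generic points of the components.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $0$. Log schemes are fine and saturated (fs). Toric varieties carry their standard log structures, and tori carry the trivial one.

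Let $V$ be a projective toric variety with torus $T$, and let $H\subset T$ be a subtorus. Write $AB(V)$ for the Alexeev–Brion stack of stable toric $H$-varieties over $V$ with the type of a general orbit closure. Write $\mathcal{AB}(V)$ for its logarithmic version, and $\mathcal C=[V/\!\!/_C H]$ for the Chow quotient stack. The definitions are recalled in §2.

**Theorem** (Ascher–Molcho [AM, Main Theorem]).

1. *The logarithmic stacks $\mathcal{AB}(V)$ and $\mathcal C$ are isomorphic. In particular, $\mathcal{AB}(V)$ is a log smooth, proper, irreducible algebraic stack with finite diagonal.*
2. *Forgetting log structures identifies its underlying stack with the normalization of the main component $AB(V)_{\rm main}$.*

### Previous results

For $\dim H=1$, Chen and Satriano [CS] identified the normalized Chow quotient of [KSZ] with a coarse space of log stable maps. Gillam and Molcho [GM1] upgraded this to stacks. Olsson [Ol] treated the logarithmic moduli of stable toric pairs. Alexeev and Brion [AB] compared the coarse main component with the Chow quotient.

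To our knowledge, [AM] contains the only proof of the Theorem for arbitrary $H$. It has four stages.

- Algebraicity of $\mathcal{AB}(V)$ is deduced from Wise's theorem on spaces of log morphisms.
- Normality and properness are proved using log deformation theory, Olsson's structure theory and the valuative criterion.
- The Geraschenko–Satriano characterization of toric stacks is applied to $\mathcal{AB}(V)$, and again to its universal family.
- A universal property of $\mathcal C$ among toric families, proved with the Abramovich–Karu criteria, gives the inverse map.

Molcho [Mo] later generalized the last stage. Ranganathan and Wise [RW] proposed the logarithmic torus as the principle underlying [CS] and [AM]. They carried this out for rational curves, and referred to those papers for the identification of the resulting modification.

### What is new

The proof is new, and it needs none of the four stages. A point $q\in\mathcal C(S)$ is a special kind of $S$-point of $(T/H)_{\log}$. We show directly that
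$$q\longmapsto V_q=V\times_{(T/H)_{\log}}S$$
is an equivalence $\mathcal C(S)\to\mathcal{AB}(V)(S)$ for every log scheme $S$.

An explicit monomial basis shows that $V_q$ is a stable family (§3). The converse uses one lemma about generic points of fibres (§4). The same basis gives the normalization statement (§5). Algebraicity, log smoothness and properness are then consequences of the isomorphism. As a by-product, the conditions "integral and saturated" in the moduli problem turn out to be automatic.

We use basic toric and logarithmic geometry, standard facts on proper morphisms, and two criteria of Kato stated in §4. We take as given the quotient fan of [KSZ] and the stack of [AB], which are needed to state the Theorem. No result of [AM] is used.

The logarithmic torus is due to Kato, and the idea of using it for this problem comes from [RW]. The graded algebras in §3 are of the kind used by Alexeev [Al1] and Olsson [Ol].

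## 2. The objects

Let $d=\dim H$. The inclusion $H\subset T$ gives dual exact sequences of cocharacter and character lattices
$$0\to L\to N\xrightarrow{\,p\,}Q\to0,\qquad 0\to K\to M\xrightarrow{\,\pi\,}\Lambda\to0 .$$
Let $\Sigma$ be the fan of $V$. Fix an ample linearized sheaf $\mathcal O_V(1)$ with polytope $P\subset M_{\mathbb R}$, and put $\Delta=\pi(P)$.

For $\sigma\in\Sigma$, let $\sigma^\circ$ be its relative interior and $O_\sigma\subset V$ its orbit. Let $P_\sigma$ be the face of $P$ on which the vectors of $\sigma^\circ$ attain their minimum, and put $\Delta_\sigma=\pi(P_\sigma)$. Since $P_\sigma$ spans a translate of $\sigma^\perp$,
$$\dim\Delta_\sigma=d\iff p\text{ is injective on }\sigma. \tag{1}$$

### 2.1. Stable toric maps

A *stable toric variety of type $\Delta$* is a seminormal projective $H$-variety with a linearized ample sheaf, glued from the polarized toric varieties of the cells of a subdivision of $\Delta$ into lattice polytopes, in the same way as the cells are glued [Al1], [Al2, §4]. It is reduced, connected and of pure dimension $d$. Its Hilbert polynomial is $\#(n\Delta\cap\Lambda)$.

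The stack $AB(V)$ parametrizes flat, proper, finitely presented families $X\to S$ with an $H$-action and a finite equivariant $S$-morphism $X\to V\times S$. The geometric fibres, polarized by $\mathcal O_V(1)$, must be stable toric varieties of type $\Delta$. By [AB, §4.1], it is a proper algebraic stack with finite automorphism groups. We use this fact only for part 2 of the Theorem. The *main component* is the reduced closure of the locus of irreducible $X$.

Let $f:X\to V$ be a geometric point of $AB(V)$. Let $\mathcal N(X)$ be the set of $\sigma\in\Sigma$ such that the generic point of some component of $X$ maps to $O_\sigma$. On such a component the polarization is generated by the nonzero sections $f^*\chi^m$, $m\in P_\sigma\cap M$, which have weights $\pi(m)$. So the polytope of the component is $\Delta_\sigma$. Consequently,
$$\text{the polytopes }\Delta_\sigma,\ \sigma\in\mathcal N(X),\text{ have dimension $d$ and cover }\Delta. \tag{2}$$

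A *logarithmic stable toric map* over a log scheme $S$ consists of:

- a log smooth, integral and saturated morphism $X\to S$;
- an action of $H$ on $X$ over $S$;
- an equivariant morphism $f:X\to V$.

The underlying family of schemes must belong to $AB(V)$. These objects form the fibred category $\mathcal{AB}(V)$ over log schemes.

The action and the equivariance are understood in the logarithmic category, as in [Ol]. This is needed for the statement: otherwise, for $V=\mathbb P^1$ and $H=T$, one could add arbitrary marked points to the source.

### 2.2. The Chow stack

The quotient fan $\Sigma_H$ of [KSZ] is the coarsest common refinement of the cones $p(\sigma)$. It is a complete fan in $Q_{\mathbb R}$. Two vectors lie in the relative interior of the same cone exactly when they lie in the same cones $p(\sigma)$. Its toric variety is the normalized Chow quotient $V/\!\!/_C H$.

For $w\in Q_{\mathbb R}$ put
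$$\mathcal N(w)=\{\sigma\in\Sigma:\ \sigma^\circ\cap p^{-1}(w)\text{ is a single point}\}.$$
Thus $\sigma\in\mathcal N(w)$ means that $w\in p(\sigma^\circ)$ and $p$ is injective on $\sigma$. These are exactly the minimal cones with $w\in p(\sigma)$, because a nonempty polyhedron $\sigma\cap p^{-1}(w)$ has a vertex.

Hence $\mathcal N(w)$ depends only on the cone $\kappa\in\Sigma_H$ with $w\in\kappa^\circ$, and it determines $\kappa$. Denote it by $\mathcal N(\kappa)$, and set
$$Q_\kappa=\bigcap_{\sigma\in\mathcal N(\kappa)}p(\sigma\cap N).$$

Part (a) of the next lemma is the usual description of coherent subdivisions [BS].

**Lemma 1.**

(a) *Let $v\in N_{\mathbb R}$ and $w=p(v)$. Define a convex function on $\Delta$ by*
$$\varphi_v(\lambda)=\min\{\langle v,x\rangle: x\in P,\ \pi(x)=\lambda\}.$$
*Then $\sigma\mapsto\Delta_\sigma$ is a bijection from $\mathcal N(w)$ to the set of maximal domains of linearity of $\varphi_v$. For $\sigma\in\mathcal N(w)$ and $\lambda\in\Delta_\sigma$, the minimum is attained exactly on $P_\sigma\cap\pi^{-1}(\lambda)$.*

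(b) *A subset of $\mathcal N(w)$ whose polytopes $\Delta_\sigma$ cover $\Delta$ is all of $\mathcal N(w)$.*

(c) *We have $Q_\kappa=\kappa\cap\bigcap_{\sigma\in\mathcal N(\kappa)}p(N\cap\mathbb R\sigma)$. For each face $\tau$ of $\kappa$, we have $Q_\tau=\tau\cap Q_\kappa$.*

*Proof.* The lifts of $w$ are the vectors $v+\ell$ with $\ell\in L_{\mathbb R}=\Lambda_{\mathbb R}^*$. If $v+\ell\in\sigma^\circ$, its minimum locus on $P$ is $P_\sigma$, so the minimum locus of $\varphi_v+\ell$ is $\Delta_\sigma$. The maximal domains of linearity are the $d$-dimensional loci of this form, and each determines $\ell$. With (1), this proves (a), and (b) follows.

By (b), $\kappa^\circ=\bigcap_{\sigma\in\mathcal N(\kappa)}p(\sigma^\circ)$. Taking closures gives $\kappa=\bigcap_{\sigma\in\mathcal N(\kappa)} p(\sigma)$. Since $p$ is injective on each $\mathbb R\sigma$, the first formula in (c) follows.

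Each $\sigma\in\mathcal N(\kappa)$ satisfies $\tau\subset p(\sigma)$, so it has a face $\sigma'\in\mathcal N(\tau)$. As $\Delta_{\sigma'}\supset\Delta_\sigma$, these faces exhaust $\mathcal N(\tau)$ by (b). Injectivity of $p$ on $\sigma$ gives $\tau\cap p(\sigma\cap N)=\tau\cap p(\sigma'\cap N)$. Now intersect over $\sigma$. ∎

For a maximal cone $\kappa$, let $K_\kappa\subset K_{\mathbb Q}$ be the lattice dual to $Q_\kappa^{\rm gp}$. It contains $K$ with finite index. Put
$$A_\kappa=\kappa^\vee\cap K_\kappa,\qquad Z_\kappa=\operatorname{Spec}k[A_\kappa],\qquad G_\kappa=\operatorname{Hom}(K_\kappa/K,\mathbb G_m).$$
By Lemma 1(c), the log stacks $[Z_\kappa/G_\kappa]$ glue along the open substacks given by common faces, as in [Ty], [GM2]. The result is the *Chow stack* $\mathcal C$.

Over the chart $Z_\kappa/G_\kappa$ of the complete variety $V/\!\!/_C H$, the stack $\mathcal C$ is $[Z_\kappa/G_\kappa]$. Hence it is a normal, irreducible, log smooth, proper Deligne–Mumford stack with finite diagonal.

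### 2.3. Functors of points

For a geometric point $y$ of a log scheme $Y$, put $C_y=\operatorname{Hom}(\overline{\mathcal M}_{Y,y},\mathbb N)$. Call $u\in C_y$ *interior* if $u^{-1}(0)=0$. Such elements exist. For a lattice $E$, a homomorphism $a:E\to\Gamma(Y,\mathcal M_Y^{\rm gp})$ induces a map $a_y:C_y\to E^\vee$.

For an fs monoid $A$, log morphisms $Y\to\operatorname{Spec}k[A]$ are homomorphisms $A\to\Gamma(Y,\mathcal M_Y)$. Gluing gives the standard description of maps to $V$, or to any toric variety:

> A log morphism $Y\to V$ is a homomorphism $a:M\to\Gamma(Y,\mathcal M_Y^{\rm gp})$ such that each $a_y(C_y)$ lies in a cone of $\Sigma$. The point $y$ maps to $O_\sigma$ if and only if $a_y(u)\in\sigma^\circ$ for one, equivalently every, interior $u$.

We use the same letter for the morphism and the homomorphism.

**Lemma 2.** *The groupoid $\mathcal C(S)$ of log morphisms $S\to\mathcal C$ is naturally equivalent to the set of homomorphisms $q:K\to\Gamma(S,\mathcal M_S^{\rm gp})$ such that each $q_s(C_s)$ lies in some $Q_\kappa$.*

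*Proof.* Let $\kappa$ be maximal. The group $G_\kappa$ acts freely on the sheaf $\operatorname{Hom}(A_\kappa,\mathcal M_S)$, because units act freely on $\mathcal M_S$. Two sections with the same restriction to $K$ differ by a homomorphism $K_\kappa/K\to\mathcal M_S^{\rm gp}$. This takes values in $\mathcal O_S^*$, because $\overline{\mathcal M}_S^{\rm gp}$ is torsion-free. So $[Z_\kappa/G_\kappa](S)$ is the set of those $q$ that étale locally extend to $K_\kappa$, carrying $A_\kappa$ into $\mathcal M_S$.

By duality, such an extension exists modulo units at $s$ exactly when $q_s(C_s)\subset Q_\kappa$. It then exists on an étale neighbourhood of $s$, because $\mathcal M^{\rm gp}_{S,s}\cong\mathcal O^*_{S,s}\oplus\overline{\mathcal M}^{\rm gp}_{S,s}$ and the étale stalk $\mathcal O^*_{S,s}$ is divisible.

The open substack of a face $\tau$ is given by the condition $q_s(C_s)\subset\tau\cap Q_\kappa=Q_\tau$. Gluing gives the claim. ∎

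For $q\in\mathcal C(S)$, define a functor on log schemes over $S$ by
$$V_q(Y)=\{a\in V(Y):\ a|_K=q|_Y\}.$$
It is an $H$-stable subfunctor of $V\times S$. It is the fibre product of the introduction, since by definition $(T/H)_{\log}(Y)=\operatorname{Hom}(K,\Gamma(Y,\mathcal M_Y^{\rm gp}))$.

## 3. The fibres are stable toric maps

**Proposition 3.** *For $q\in\mathcal C(S)$, the functor $V_q$ is represented by a logarithmic stable toric map over $S$.*

*Proof.* Finite morphisms and log structures satisfy étale descent, so the assertion is étale local on $S$. It is also stable under base change, since for integral saturated morphisms fs base change commutes with passing to underlying schemes. We may therefore take $S=Z_\kappa$, with $\kappa$ maximal and $q$ tautological.

Put $\tilde M=\mathbb Z\oplus M$ and $\tilde\Lambda=\mathbb Z\oplus\Lambda$, and extend $\pi$ by the identity on $\mathbb Z$. A tilde on a polytope denotes the cone over it, with the polytope placed at height $1$. Put $D=\tilde\Delta\cap\tilde\Lambda$.

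*A piecewise linear section.* Let $\sigma\in\mathcal N(\kappa)$. Since $\kappa$ is maximal, $p:\mathbb R\sigma\to Q_{\mathbb R}$ is bijective, and hence so is $\pi:P_\sigma\to\Delta_\sigma$. The inverse of the latter extends to a rational linear section $\theta_\sigma:\tilde\Lambda_{\mathbb R}\to\tilde M_{\mathbb R}$ of $\pi$.

Let $v\in p^{-1}(\kappa^\circ)$ and $\lambda\in\tilde\Delta_\sigma$. By Lemma 1(a), $\theta_\sigma(\lambda)$ is the unique point of $\tilde P\cap\pi^{-1}(\lambda)$ at which $v$ is minimal. So the $\theta_\sigma$ glue to a section $\theta:\tilde\Delta\to\tilde P$, and
$$x-\theta(\pi x)\in\kappa^\vee\subset K_{\mathbb R}\qquad\text{for all }x\in\tilde P. \tag{3}$$

*Its lattice.* Put $M_\kappa=M+K_\kappa\subset M_{\mathbb Q}$ and $\tilde M_\kappa=\mathbb Z\oplus M_\kappa$. We claim that
$$\tilde M_\kappa\text{ is generated by }\tilde M\text{ and }\theta(D). \tag{4}$$

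Let $r_\sigma=1-\theta_\sigma\pi$. It kills $(1,m)$ for a vertex $m$ of $P_\sigma$, so $r_\sigma(\tilde M)=r_\sigma(M)$. On $M_{\mathbb R}$ it is the projection to $K_{\mathbb R}$ along $\sigma^\perp$. Hence $r_\sigma(M)$ is the lattice dual to $p(N\cap\mathbb R\sigma)$.

Dualizing Lemma 1(c) gives $K_\kappa=\sum_\sigma r_\sigma(\tilde M)$, so $\tilde M_\kappa=\tilde M+\sum_\sigma\theta_\sigma(\tilde\Lambda)$. Each $D\cap\tilde\Delta_\sigma$ generates $\tilde\Lambda$, and (4) follows.

*The family.* Let $U$ be the toric variety with character lattice $M_\kappa$ and cones $\sigma\cap p^{-1}(\tau)$, for $\sigma\in\Sigma$ and $\tau$ a face of $\kappa$. Since $M_\kappa=M\oplus_KK_\kappa$, §2.3 shows that a log map to $U$ is a pair of log maps to $V$ and $Z_\kappa$ that agree on $K$. So $U$ represents $V_q$. It is log smooth over $Z_\kappa$, because $K_\kappa\to M_\kappa$ is injective with cokernel $\Lambda$.

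The fan of $U$ is the normal fan of the lattice polyhedron $P+\kappa^\vee$. Hence $U=\operatorname{Proj}k[B]$ with $B=(\tilde P+\kappa^\vee)\cap\tilde M_\kappa$ [CLS, §7.1]. By (3) and (4),
$$B=\bigsqcup_{\lambda\in D}\bigl(\theta(\lambda)+A_\kappa\bigr).$$
Writing $e_\lambda=\chi^{\theta(\lambda)}$, we obtain
$$k[B]=\bigoplus_{\lambda\in D}k[A_\kappa]\,e_\lambda,\qquad e_\lambda e_\mu=\chi^{\theta(\lambda)+\theta(\mu)-\theta(\lambda+\mu)}\,e_{\lambda+\mu}. \tag{5}$$
Thus $U\to Z_\kappa$ is flat and proper. The map $U\to V\times Z_\kappa$ is finite, because some positive multiple of each $\theta(\lambda)$ lies in $\tilde P\cap\tilde M$.

For a homomorphism from $A_\kappa$ to an fs monoid $A'$, the pushout $B\oplus_{A_\kappa}A'$ is $\bigsqcup_{\lambda\in D}(\theta(\lambda)+A')$. This monoid is integral, and it is saturated because $\theta(n\lambda)=n\theta(\lambda)$. So $A_\kappa\to B$ is integral and saturated. The charts of $U$ are localizations of $B$ with a factor $\mathbb Z$ removed, so the same holds for $U\to Z_\kappa$.

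*The fibres.* Let $z$ be a geometric point of $Z_\kappa$ in the orbit of a face $\tau$, and choose $v\in p^{-1}(\tau^\circ)$. For $a\in A_\kappa$, we have $\chi^a(z)\ne0$ exactly when $\langle v,a\rangle=0$. By (3), $\langle v,\theta(\cdot)\rangle$ is the homogeneous extension of $\varphi_v$. By (5) and Lemma 1(a), it follows that $e_\lambda e_\mu\neq0$ at $z$ exactly when $\lambda$ and $\mu$ lie in a common cone $\tilde\Delta_\sigma$ with $\sigma\in\mathcal N(\tau)$.

The graded ring of the fibre is therefore the inverse limit of its quotients $\bigoplus_{\lambda\in D\cap\tilde\delta}k(z)e_\lambda$, where $\delta$ runs over the cells of the subdivision defined by $\varphi_v$. Each quotient is a $\tilde\Lambda$-graded domain with pieces of dimension at most one. After rescaling its basis, it is the normal semigroup ring $k(z)[D\cap\tilde\delta]$. An inverse limit of normal domains is seminormal. So the fibre is a stable toric variety of type $\Delta$. ∎

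## 4. Every stable toric map is a fibre

We write $\Omega$ for logarithmic differentials. We use the following criteria of Kato, stated in characteristic $0$.

- **Charts** [Ka, 3.5]. Let $X\to Y$ be log smooth and let $A$ be a chart of $Y$. Étale locally on $X$, it extends to a chart $A\to R$, with $R$ fine and $\ker(A^{\rm gp}\to R^{\rm gp})$ finite, such that $X\to Y\times_{\operatorname{Spec}k[A]}\operatorname{Spec}k[R]$ is strict and étale. In particular, $\Omega_{X/Y}$ is locally free of rank $\operatorname{rk}R^{\rm gp}-\operatorname{rk}A^{\rm gp}$.
- **Differentials** [Ka, 3.12]. Let $g:X\to X'$ be a morphism over $S$, with $X$ log smooth over $S$. If $g^*\Omega_{X'/S}\to\Omega_{X/S}$ is bijective, then $g$ is log étale.

**Lemma 4.** *Let $X\to Y$ be log smooth. Let $\xi$ be a generic point of a reduced geometric fibre $X_y$, and let $r$ be the rank of $\Omega_{X/Y}$ at $\xi$. Then the component of $X_y$ through $\xi$ has dimension at least $r$. If equality holds, then $\overline{\mathcal M}_{Y,y}\to\overline{\mathcal M}_{X,\xi}$ is an isomorphism.*

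*Proof.* We may take $Y=y=\operatorname{Spec}k'$, with chart $A=\overline{\mathcal M}_{Y,y}$. Put $A^+=A\setminus\{0\}$. Choose a chart $A\to R$ as above. We may replace $X$ by $\operatorname{Spec}k'[R]/(A^+)$, which is reduced at the image of $\xi$. After localizing $R$, we may assume that $R^\times$ consists of all the monomials that do not vanish at $\xi$. Then $\overline{\mathcal M}_{X,\xi}=\bar R:=R/R^\times$.

Let $b\in R\setminus R^\times$. The local ring at $\xi$ is a field, so $h\chi^b\in(A^+)$ for some $h\in k'[R]$ with $h(\xi)\neq0$. Some monomial of $h$ is a unit, and $(A^+)$ is a monomial ideal. Hence $b\in A^++R$. This shows that
$$R\setminus R^\times=A^++R .$$

Consequently every irreducible element of the fine sharp monoid $\bar R$ comes from $A$, so $A\to\bar R$ is surjective. Also $k'[R]/(A^+)=k'[R^\times]$, which has dimension
$$\operatorname{rk}R^\times=r+\operatorname{rk}A^{\rm gp}-\operatorname{rk}\bar R^{\rm gp}\ge r.$$
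If equality holds, the surjection $A^{\rm gp}\to\bar R^{\rm gp}$ is injective, because $A^{\rm gp}$ is torsion-free. ∎

**Proposition 5.** *Let $(\rho:X\to S,\ f:X\to V)$ be a logarithmic stable toric map. There is a unique $q\in\mathcal C(S)$ with $f|_K=\rho^*q$. The induced morphism $g:X\to V_q$ is an isomorphism.*

*Proof.* **Step 1: differentials.** Differentiating the action $H\times X\to X$ in the direction of $H$ gives a map
$$\Omega_{X/S}\to\Lambda\otimes\mathcal O_X.$$
By equivariance it sends $d\log f(m)$ to $\pi(m)$ for $m\in M$. So it is surjective, and $\Omega_{X/S}$ has rank at least $d$.

The geometric fibres are reduced of pure dimension $d$. By Lemma 4, the rank is exactly $d$ at their generic points, and hence everywhere. We conclude that
$$\Omega_{X/S}\cong\Lambda\otimes\mathcal O_X,\qquad d\log f(m)\mapsto\pi(m), \tag{6}$$
and, again by Lemma 4, that
$$\overline{\mathcal M}_{S,s}\cong\overline{\mathcal M}_{X,\xi}\quad\text{for each generic point $\xi$ of a geometric fibre }X_s. \tag{7}$$

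**Step 2: $f|_K$ descends to $S$.** Let $x$ be a geometric point of $X_s$, and let $\xi$ be a generic point of $X_s$ specializing to $x$. By (7), the composite
$$\overline{\mathcal M}^{\rm gp}_{S,s}\to\overline{\mathcal M}^{\rm gp}_{X,x}\to\overline{\mathcal M}^{\rm gp}_{X,\xi}$$
is bijective. So the first arrow is split injective, and its cokernel $E_x$ is a free abelian group.

The rules $dh\mapsto0$ and $d\log a\mapsto1\otimes\bar a$ define the usual residue map $\Omega_{X/S,x}\to k(x)\otimes E_x$. For $m\in K$ we have $d\log f(m)=0$ by (6). In characteristic $0$, this forces the class of $f(m)$ in $E_x$ to vanish. Thus $\overline{f(m)}$ is a section of the subsheaf $\rho^{-1}\overline{\mathcal M}_S^{\rm gp}\subset\overline{\mathcal M}_X^{\rm gp}$.

Since $\rho$ is proper and flat with connected reduced geometric fibres,
$$\rho_*\rho^{-1}\overline{\mathcal M}_S^{\rm gp}=\overline{\mathcal M}_S^{\rm gp},\qquad \rho_*\mathcal O_X^*=\mathcal O_S^*.$$
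By the first equality, $f(m)$ is, locally on $S$, a unit times the pullback of a section of $\mathcal M_S^{\rm gp}$. By the second, the unit also comes from $S$. The same equalities show that $\mathcal M_S^{\rm gp}\to\rho_*\mathcal M_X^{\rm gp}$ is injective. Hence $f|_K=\rho^*q$ for a unique homomorphism $q:K\to\Gamma(S,\mathcal M_S^{\rm gp})$.

**Step 3: $q$ lies in $\mathcal C(S)$.** Fix a geometric point $s$. Let $\xi_i$ be the generic points of $X_s$, and suppose that $\xi_i$ maps to $O_{\sigma_i}$. By (7), $C_{\xi_i}=C_s$. So $f$ induces maps
$$f_i:C_s\to\sigma_i\cap N\qquad\text{with}\qquad p\circ f_i=q_s .$$

Choose an interior $u\in C_s$, and let $\kappa\in\Sigma_H$ be the cone with $q_s(u)\in\kappa^\circ$. We have $f_i(u)\in\sigma_i^\circ$, and $p$ is injective on $\sigma_i$ by (1) and (2). Therefore $\sigma_i\in\mathcal N(\kappa)$. The polytopes $\Delta_{\sigma_i}$ cover $\Delta$, so Lemma 1(b) gives
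$$\mathcal N(X_s)=\mathcal N(\kappa). \tag{8}$$
It follows that
$$q_s(C_s)\subset\bigcap_ip(\sigma_i\cap N)=Q_\kappa.$$
By Lemma 2, $q\in\mathcal C(S)$. Note that $s$ maps to the orbit of $\kappa$ in $V/\!\!/_C H$.

**Step 4: $g$ is an isomorphism.** By Proposition 3, $V_q$ is a logarithmic stable toric map. The morphism $g$ is equivariant. It is finite, since $X$ and $V_q$ are finite over $V\times S$.

Consider a geometric fibre $X_s\to(V_q)_s$. Both sides have pure dimension $d$, so each component maps onto a component. Their generic points map to the same orbit of $V$, so they have the same polytope. These polytopes cover $\Delta$, so the map is surjective.

The target is reduced, so $\mathcal O_{(V_q)_s}\to g_*\mathcal O_{X_s}$ is injective. The two sheaves have the same Hilbert polynomial, so this map is bijective. Thus $g$ is an isomorphism on every geometric fibre. By flatness, it is an isomorphism of underlying schemes [EGA, 17.9.5].

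By (6), applied to $X$ and to $V_q$, the map $g^*\Omega_{V_q/S}\to\Omega_{X/S}$ is bijective. So $g$ is log étale. Its geometric fibres are reduced points, so Lemma 4 with $r=0$ shows that $g$ is strict. Hence $g$ is an isomorphism of log schemes. ∎

**Remark.** This proof did not use that $X\to S$ is integral or saturated. By Proposition 3, both conditions therefore follow from the rest of the definition.

## 5. Proof of the Theorem

### Part 1

By Proposition 3, $q\mapsto V_q$ defines a morphism $\mathcal C\to\mathcal{AB}(V)$. It is essentially surjective by Proposition 5.

An isomorphism $V_q\to V_{q'}$ over $V\times S$ forces $q=q'$, by the uniqueness in Proposition 5. It is then the identity, because $V_q$ is a subfunctor of $V\times S$. So $\mathcal C\to\mathcal{AB}(V)$ is an equivalence. The listed properties were noted for $\mathcal C$ in §2.2. ∎

### Part 2

Let $\underline{\mathcal C}$ be the underlying stack of $\mathcal C$, and let $\nu:\underline{\mathcal C}\to AB(V)$ be the forgetful morphism. It is proper, because $\underline{\mathcal C}$ is proper and $AB(V)$ is separated. Since $\underline{\mathcal C}$ is normal, it suffices to show that $\nu$ is representable, finite, and birational onto $AB(V)_{\rm main}$.

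*Representability.* We must check injectivity on automorphism groups. The group $G_\kappa=\operatorname{Hom}(\tilde M_\kappa/\tilde M,\mathbb G_m)$ acts on the family (5), with $\gamma$ multiplying $e_\lambda$ by $\gamma(\theta(\lambda))$. Suppose that $\gamma$ fixes a geometric point $z\in Z_\kappa$ and acts trivially on the fibre over $z$.

Let $\lambda\in D$ have height $n$. Choose $\sigma\in\mathcal N(\kappa)$ with $\lambda\in\tilde\Delta_\sigma$, and a vertex $m$ of $P_\sigma$. Put $\mu=(1,\pi m)$, so that $\theta(\mu)=(1,m)\in\tilde M$.

We have $e_\lambda e_\mu^j=e_{\lambda+j\mu}$ for all $j\ge0$. Hence $e_\lambda/e_\mu^n$ is a nonzero function on the open set $e_\mu\ne0$ of the fibre. Since $\gamma$ multiplies it by $\gamma(\theta(\lambda))$, this scalar is $1$. By (4), $\gamma=1$.

*Finiteness.* A geometric fibre of $\nu$ is a proper algebraic space. Its map to $V/\!\!/_C H$ has finite fibres, because automorphism groups in $AB(V)$ are finite. By (8), and since $\mathcal N(\kappa)$ determines $\kappa$, the image lies in a single torus orbit. Orbits are affine, so the image is finite. Thus $\nu$ is quasi-finite, and hence finite.

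*The image.* Let $X\to V$ be a $k$-point of $AB(V)$ with $X$ irreducible. Then $X$ is the toric variety of $\Delta$, and the map is determined by the image $x$ of one point of the open orbit. If $x\in O_\sigma$, then $\Delta_\sigma=\Delta$. By (1) and Lemma 1(b), $\mathcal N(w)=\{\sigma\}$ for $w\in p(\sigma^\circ)$.

By (8), some $k$-point of $\underline{\mathcal C}$ therefore has an irreducible fibre whose open orbit maps to $O_\sigma$. The image of $\nu$ is $T$-stable, since $t\cdot V_q=V_{tq}$. After translating, we may assume that the image of this open orbit contains $x$. The fibre is then isomorphic to $X$ over $V$.

So the closed image of $\nu$ contains every point with $X$ irreducible. Conversely, the fibres over the dense torus $T/H$ are irreducible, because $\mathcal N(0)=\{0\}$. Hence the image is $AB(V)_{\rm main}$.

*Birationality.* Let $W\subset AB(V)_{\rm main}$ be the open complement of the image of $\underline{\mathcal C}\setminus(T/H)$. By (8), $\nu^{-1}(W)=T/H$.

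For $q\in T/H$, the preimage of $T$ in $V_q$ is, by the definition of $V_q$, the coset $q\subset T$. It is dense in $V_q$. So the scheme $V_q$ over $V$ determines $q$ and has no nontrivial automorphisms.

Thus $T/H\to W$ is a finite bijective morphism of integral algebraic spaces. In characteristic $0$ it is birational. This completes the proof. ∎
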